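\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb,booktabs,enumerate}

\newcommand{\sn}{\mathord{\sim}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\dep}{\mathrm{dep}}
\newcommand{\con}{\mathrm{con}}
\newcommand{\conf}{\mathrm{conf}}
\newcommand{\full}{\mathrm{full}}
\newcommand{\ind}{\mathrel{\bot}}
\newcommand{\botc}{\bot_{\mathrm c}}
\newcommand{\SAT}{\mathsf{SAT}}
\newcommand{\VAL}{\mathsf{VAL}}
\newcommand{\ENT}{\mathsf{ENT}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\EXP}{\mathsf{EXPTIME}}
\newcommand{\NEXP}{\mathsf{NEXPTIME}}
\newcommand{\coNEXP}{\mathsf{coNEXPTIME}}
\newcommand{\AEP}{\mathsf{AEXPTIME(poly)}}
\newcommand{\SE}[1]{\Sigma^{\mathsf{EXP}}_{#1}}
\newcommand{\PE}[1]{\Pi^{\mathsf{EXP}}_{#1}}

\begin{document}

\title{Complexity of Propositional Team Logics\\ at Every Negation Depth}
\author{Claude}
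\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine the complexity of satisfiability, validity and entailment in propositional team logic for every bound on the nesting depth of classical negation and every combination of dependence, independence and inclusion atoms. All results are completeness results. At depth zero we show that validity in propositional independence logic is complete for $\coNEXP^{\NP}$, even with unconditional atoms only. This answers a question of Hannula, Kontinen, Virtema and Vollmer.
\end{abstract}

\section{Introduction}

In team semantics a formula is evaluated on a set of assignments, so it can describe how the values of different variables are related. The basic relationships are expressed by dependence \cite{vaananen}, independence \cite{gv} and inclusion atoms \cite{galliani}. The resulting logics are not closed under the classical negation $\sn$. Consequently satisfiability, validity and entailment are three different problems, and adding $\sn$ can raise their complexity considerably.

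In the propositional setting, Hannula, Kontinen, Virtema and Vollmer \cite{hkvv} proved that satisfiability and validity are complete for $\AEP$ when $\sn$ may be used freely, whichever of these atoms are present. For independence logic without $\sn$ they placed validity between $\NEXP$ and $\coNEXP^{\NP}$, and asked for its exact complexity. Hannula, Kontinen, L\"uck and Virtema \cite{hklv} gave complete problems for the levels of the exponential hierarchy, and related these levels to the nesting depth of $\sn$ in logics with dependency atoms. Hannula \cite{hannula} proved $\coNEXP^{\NP}$-completeness of entailment in propositional dependence logic. For the logics extended by \emph{quantifiers}, he also settled validity for independence atoms and entailment for inclusion atoms. More recently, Anttila, Kontinen and Yang \cite{aky} treated satisfiability and validity for the nonemptiness atom, which amounts to one level of negation and no dependency atoms. To our knowledge the question of \cite{hkvv} has remained open, and matching bounds for all depths were not known for any choice of atoms.

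In this article we give the full classification (see Table~\ref{tab:main}). It refines the main theorem of \cite{hkvv} level by level, and it settles their question. Apart from a few exceptions at small depth, each level of negation is worth exactly one level of the exponential hierarchy. Inclusion atoms are worth two levels, and dependence or independence atoms three. The most striking exception is validity with dependence atoms: the first level of negation adds nothing, and the second raises the complexity from $\NEXP$ to $\PE4$.

\begin{table}[t]
\caption{Complexity of $\PL_k[\CC]$, the logic with atoms from $\CC$ and negation depth at most $k$. Every entry is a completeness result. An entry without a range holds for all $k\ge0$.}
\label{tab:main}
\centering
\begin{tabular}{l@{\quad}l@{\quad}l@{\quad}l}\toprule
$\CC$ & $\SAT$ & $\VAL$ & $\ENT$\\\midrule
$\emptyset$ & $\NP$ ($k\le2$) & $\coNP$ ($k\le1$) & $\coNP$ ($k\le1$)\\
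 & $\SE{k-2}$ ($k\ge3$) & $\PE{k-1}$ ($k\ge2$) & $\PE{k-1}$ ($k\ge2$)\\\midrule
$\{\subseteq\}$ & $\EXP$ ($k=0$) & $\coNP$ ($k=0$) & $\PE{k+1}$\\
 & $\SE{k}$ ($k\ge1$) & $\PE{k+1}$ ($k\ge1$) & \\\midrule
$\{\dep\}$ & $\NP$ ($k=0$) & $\NEXP$ ($k\le1$) & $\PE{k+2}$\\
 & $\SE{k+1}$ ($k\ge1$) & $\PE{k+2}$ ($k\ge2$) & \\\midrule
contains $\bot$ or $\botc$, & $\NP$ ($k=0$) & $\PE2$ ($k\le1$) & $\PE{k+2}$\\
but not $\subseteq$ & $\SE{k+1}$ ($k\ge1$) & $\PE{k+2}$ ($k\ge2$) & \\\midrule
contains $\subseteq$ and & $\SE{k+1}$ & $\PE{k+2}$ & $\PE{k+2}$\\
another atom & & &\\\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}

The class $\SE m$ consists of the problems decided in time $2^{n^{O(1)}}$ by alternating machines with at most $m$ blocks of guesses, the first of them existential. Its complement class is $\PE m$. Thus $\SE1=\NEXP$ and $\PE2=\coNEXP^{\NP}$. Allowing polynomially many blocks gives $\AEP$. All reductions are polynomial-time many-one reductions.

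\subsection{Syntax and semantics}

A \emph{team} is a set of Boolean assignments with a common finite domain. Formulas are built from literals and dependency atoms by $\wedge$, $\vee$ and $\sn$. A team satisfies a literal if all its members do. The other clauses are as follows.
\begin{align*}
X\models\varphi\wedge\psi &\iff X\models\varphi\text{ and }X\models\psi,\\
X\models\varphi\vee\psi &\iff X=Y\cup Z\text{ for some }Y\models\varphi\text{ and }Z\models\psi,\\
X\models\sn\varphi &\iff X\not\models\varphi,\\
X\models\dep(\vec x,y) &\iff \forall s,t\in X:\ s(\vec x)=t(\vec x)\text{ implies }s(y)=t(y),\\
X\models\vec x\subseteq\vec y &\iff \forall s\in X\ \exists t\in X:\ s(\vec x)=t(\vec y),\\
X\models\vec x\ind_{\vec z}\vec y &\iff \forall s,t\in X\text{ with }s(\vec z)=t(\vec z)\ \exists u\in X:\\
&\qquad\quad u(\vec z\vec x)=s(\vec z\vec x)\text{ and }u(\vec y)=t(\vec y).
\end{align*}
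The arguments of atoms are variables. We call the subteams that witness a disjunction its \emph{parts}, and say that they are \emph{given} to the disjuncts. Parts may overlap or be empty. A disjunct whose part we do not specify is given $\emptyset$.

We write $\botc$ for arbitrary independence atoms and $\bot$ for the unconditional ones, in which $\vec z$ is empty. The \emph{depth} of a formula is the maximal number of nested occurrences of $\sn$ in it. For $\CC\subseteq\{\dep,\bot,\botc,\subseteq\}$, the logic $\PL_k[\CC]$ consists of the formulas of depth at most $k$ with atoms from $\CC$.

Formulas of $\PL_0[\emptyset]$ are called \emph{classical}. A team satisfies a classical formula iff all its members do. Within classical formulas we use $\top,\neg,\to,\leftrightarrow,\oplus$ and equality of tuples as abbreviations. We also use the following standard facts (see \cite{hkvv}). Satisfaction depends only on the variables occurring in the formula. The empty team satisfies every formula of depth $0$. The atom $\dep(\vec x,y)$ is equivalent to $y\ind_{\vec x}y$.

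\begin{lemma}[\cite{hkvv}]\label{lem:single}
If $\varphi\in\PL_0[\dep,\bot,\botc]$ and $X\models\varphi$, then $\{s\}\models\varphi$ for every $s\in X$.
\end{lemma}

\subsection{Auxiliary operators}\label{sec:aux}

We need several team properties expressed at small depth. The formulas used depend on the available atoms. All of them have polynomial size, and their depths are collected in Table~\ref{tab:depth}.

The formula $\con(x)$ states that $x$ is constant. It is $\dep(x)$ or $x\ind x$ if one of these is available, and $\sn(\sn x\wedge\sn\neg x)$ otherwise. As observed in \cite{hkvv},
\begin{equation}\label{eq:miss}
Y\models\bigvee_{i=1}^r\con(x_i)\iff (x_1,\dots,x_r)\text{ misses some value of }\{0,1\}^r\text{ in }Y.
\end{equation}
Indeed, $Y$ misses $\vec b$ iff it is covered by the sets $\{s\in Y: s(x_i)\ne b_i\}$.

Reserve two variables $p_t,p_f$ and put $\gamma:=p_t\wedge\neg p_f$. An assignment or team is \emph{clean} if it satisfies $\gamma$. Let $\mathrm{NE}:=\sn(p_t\wedge\neg p_t)$, which expresses nonemptiness. For distinct variables $\vec c,q$ define
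\[
\chi(\vec c;q):=\begin{cases}
\vec c\,p_t\subseteq\vec c\,q\ \wedge\ \vec c\,p_f\subseteq\vec c\,q&\text{if $\subseteq$ is available},\\
\bigwedge_{x\in\vec c}\con(x)\wedge\sn(\mathrm{NE}\wedge q)\wedge\sn(\mathrm{NE}\wedge\neg q)&\text{otherwise}.
\end{cases}
\]
We write $\chi(q)$ when $\vec c$ is empty. On clean teams both versions have the following two properties.
\begin{itemize}
\item A nonempty team satisfying $\chi(\vec c;q)$ violates $\dep(\vec c,q)$.
\item The formula $\chi(\vec c;q)$ holds in $\emptyset$, and in every team where $\vec c$ is constant and $q$ takes both values.
\end{itemize}
For distinct variables $\vec x=(x_1,\dots,x_r)$ with $r\ge1$, let
\[
\full(\vec x):=\begin{cases}
\gamma\wedge\bigwedge_{i=1}^r\chi(x_1\dots x_{i-1};x_i)&\text{if $\subseteq$ is available},\\
\gamma\wedge\sn\bigvee_{i=1}^r\con(x_i)&\text{otherwise}.
\end{cases}
\]
A nonempty team satisfies $\full(\vec x)$ iff it is clean and $\vec x$ takes all values in it. In the first case this holds because the $i$th conjunct extends each occurring value of $x_1\dots x_{i-1}$ in both ways. In the second case it follows from \eqref{eq:miss}.

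The next formula accepts an entire team as soon as it contains a single conflict with $\dep(\vec c,q)$, and it also accepts the empty team:
\[
\conf(\vec c;q):=\gamma\wedge\Big(\chi(\vec c;q)\vee\bigvee_{x\in\vec c}\ \bigvee_{\ell\in\{x,\neg x\}}\big(\chi(x)\wedge(\ell\vee(\neg\ell\wedge\chi(\vec c;q)))\big)\Big).
\]

\begin{lemma}\label{lem:conf}
A team satisfies $\conf(\vec c;q)$ iff it is clean and is either empty or violates $\dep(\vec c,q)$.
\end{lemma}
\begin{proof}
The empty team satisfies the formula and unclean teams do not. So let $Y$ be clean and nonempty.

If $Y\models\conf(\vec c;q)$, then some disjunct has a nonempty part. If it is the disjunct of a literal $\ell$, then by $\chi(x)$ this part has a member falsifying $\ell$, which must be given to $\neg\ell\wedge\chi(\vec c;q)$. So in every case a nonempty subteam of $Y$ satisfies $\chi(\vec c;q)$, and $Y$ violates $\dep(\vec c,q)$.

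Conversely, suppose that $q$ takes both values in $Y_0=\{s\in Y:s(\vec c)=\vec a\}$. Give $Y_0$ to the first disjunct. For each literal $\ell$ that is false under $\vec a$ and for which $Y_\ell=\{s\in Y:s\models\ell\}$ is nonempty, give $Y_\ell\cup Y_0$ to the disjunct of $\ell$. These parts satisfy their disjuncts and cover $Y$.\qed
\end{proof}

Next we imitate dependence atoms by unconditional independence atoms. As in the first-order translations between atoms \cite{galliani,gava}, we use a copy of the variables. No quantifiers are available here, so the team itself will have to supply its values. For a disjoint copy $\vec c\,'q'$ of $\vec c\,q$, put
\begin{align*}
R(\vec c;q)&:=\big(\vec c=\vec c\,'\to(q\leftrightarrow q')\big)\wedge\vec c\,q\ind\vec c\,'q',\\
B(\vec c;q)&:=(\vec c\,q\ne\vec c\,'q')\vee R(\vec c;q).
\end{align*}

\begin{lemma}\label{lem:rect}
\begin{enumerate}[(i)]
\item If $Y\models B(\vec c;q)$, then $\{s\in Y:s(\vec c\,q)=s(\vec c\,'q')\}\models\dep(\vec c,q)$.
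\item If the set of values of $(\vec c\,q,\vec c\,'q')$ in $Y$ is $G\times G'$, where $G$ and $G'$ are contained in the graph of one function, then $Y\models R(\vec c;q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The assignments in (i) all lie in the part of $R$. If two of them agreed on $\vec c$ but not on $q$, independence would give a member of that part with $\vec c=\vec c\,'$ and $q\ne q'$, which $R$ forbids. Claim (ii) is immediate.\qed
\end{proof}

Now let $\vec c\,q$ be among the variables $\vec x$, let $\vec x'$ be a disjoint copy of $\vec x$, and consider teams with domain $\vec x\vec x'p_tp_f$. An assignment $s$ is \emph{diagonal} if $s(\vec x)=s(\vec x')$. A team is \emph{saturated} if it is nonempty, clean, and closed under changing the values of $\vec x'$.

\begin{definition}
Call a team \emph{functional} if it satisfies $\dep(\vec c,q)$. Consider the following conditions on a formula $\delta$.
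\begin{enumerate}[(T1)]
\item Every saturated functional team satisfies $\delta$.
\item The diagonal members of any clean team satisfying $\delta$ form a functional team.
\item Every clean team satisfying $\delta$ is functional.
\item Every nonempty functional team satisfies $\delta$.
\end{enumerate}
We call $\delta$ a \emph{weak test} for $(\vec c,q)$ if it satisfies (T1) and (T2), a \emph{test} if it satisfies (T1)--(T3), and a \emph{strong test} if it satisfies (T1)--(T4).
\end{definition}

\begin{table}[t]
\caption{Upper bounds on the depths of the auxiliary formulas}
\label{tab:depth}
\centering
\begin{tabular}{l@{\quad}c@{\quad}c@{\quad}c@{\quad}c@{\quad}c@{\quad}c}\toprule
 & $\emptyset$ & $\{\subseteq\}$ & $\{\dep\}$ & $\{\bot\}$ & $\{\dep,\subseteq\}$ & $\{\bot,\subseteq\}$\\\midrule
weak test ($d$) &3&1&0&0&0&0\\
test &3&1&0&1&0&0\\
strong test ($\sigma$) &3&1&0&2&0&1\\
$\full$ ($\mu$) &3&0&1&1&0&0\\
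$\conf$ ($\kappa$) &2&0&2&2&0&0\\\bottomrule
\end{tabular}
\end{table}

\begin{proposition}
Formulas with the depths in Table~\ref{tab:depth} can be constructed in polynomial time.
\end{proposition}
\begin{proof}
The last two rows can be read off the definitions. The formulas
\[
\dep(\vec c,q),\qquad\sn\conf(\vec c;q),\qquad\sn\Big(\top\vee\big(\textstyle\bigwedge_{x\in\vec c}\con(x)\wedge\sn q\wedge\sn\neg q\big)\Big)
\]
are strong tests. For the second this follows from Lemma~\ref{lem:conf}. The third is equivalent to $\dep(\vec c,q)$; compare the translations of negated atoms by L\"uck and Vilander \cite{lv}. This gives the third row, and also the first two rows in the columns without $\bot$.

The formula $B(\vec c;q)$ is a weak test. Condition (T2) follows from Lemma~\ref{lem:rect}(i). For (T1), let $Y$ be saturated with $q=f(\vec c)$ throughout $Y$. Its members with $q'=f(\vec c\,')$ form a team satisfying $R(\vec c;q)$ by Lemma~\ref{lem:rect}(ii), and its other members satisfy $\vec c\,q\ne\vec c\,'q'$.

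Finally, $B(\vec c;q)\wedge\vec x\ind\vec x'\wedge\full(\vec x')$ is a test. A nonempty team satisfies the last two conjuncts iff it is saturated. In a saturated team every value of $\vec x$ that occurs is taken by a diagonal member, so (T3) follows from (T2).\qed
\end{proof}

For an arbitrary set $\CC$ of atoms we put $d=3$ if $\CC=\emptyset$, $d=1$ if $\CC=\{\subseteq\}$, and $d=0$ otherwise. This agrees with Table~\ref{tab:depth}.

\subsection{Satisfiability, validity, and entailment in team semantics}

Following \cite{hkvv}, we disregard the empty team in the decision problems. Thus $\SAT(L)$ asks whether some nonempty team satisfies a given $\varphi\in L$, and $\VAL(L)$ asks whether every nonempty team does. The problem $\ENT(L)$ asks, given $\varphi,\psi\in L$, whether every nonempty team satisfying $\varphi$ satisfies $\psi$. Validity is entailment from $\top$. Every satisfiability problem considered here is $\NP$-hard and every validity problem is $\coNP$-hard, since classical formulas are included.

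\begin{proposition}\label{prop:known}
\begin{enumerate}[(i)]
\item $\SAT(\PL_0[\botc])$ is $\NP$-complete and $\VAL(\PL_0[\subseteq])$ is $\coNP$-complete \cite{hkvv}.
\item $\SAT(\PL_0[\subseteq])$ is $\EXP$-complete \cite{hkmv15}. Given $X$ and $\varphi\in\PL_0[\subseteq]$, one can decide $X\models\varphi$ in polynomial time \cite{hkmv19}.
\item $\VAL(\PL_0[\dep])$ is $\NEXP$-complete \cite{virtema}, and $\ENT(\PL_0[\dep])$ is $\PE2$-complete \cite{hannula}.
\end{enumerate}
\end{proposition}

Our lower bounds start from the alternating dependency quantified Boolean formulas (ADQBF) of \cite{hklv}. An \emph{$m$-instance} consists of
\begin{itemize}
\item a tuple $\vec p$ of variables and disjoint index sets $J_1,\dots,J_m$;
\item a further variable $q_j$ and a subtuple $\vec c_j$ of $\vec p$ for each $j\in J_1\cup\dots\cup J_m$;
\item a classical formula $\theta(\vec p,\vec q)$.
\end{itemize}
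By adding dummy variables we assume that $\vec p$ and all $J_i$ are nonempty. Let $F_i$ range over families $(f_j)_{j\in J_i}$ of functions $f_j\colon\{0,1\}^{|\vec c_j|}\to\{0,1\}$. Let $T_{m+1}(F_1,\dots,F_m)$ be the statement that some value of $\vec p$ falsifies $\theta$ when each $q_j$ is set to $f_j(\vec c_j)$. For $i=m,\dots,1$ define
\[
T_i(F_1,\dots,F_{i-1})\iff T_{i+1}(F_1,\dots,F_i)\text{ fails for some }F_i.
\]
For odd $m$, the statement $T_1$ is $\exists F_1\forall F_2\dots\exists F_m\forall\vec p\,\theta$, the truth of a $\Sigma_m$-ADQBF. For even $m$, its negation is $\forall F_1\exists F_2\dots\exists F_m\forall\vec p\,\theta$, the truth of a $\Pi_m$-ADQBF. The completeness theorem for ADQBF therefore reads as follows.

\begin{theorem}[{\cite[Section 3]{hklv}}]\label{thm:adqbf}
For each $m\ge1$, deciding whether an $m$-instance satisfies $T_1$ is $\SE m$-complete. If $m$ is part of the input, the problem is $\AEP$-complete.
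\end{theorem}

\section{Complexity of Satisfiability and Validity}

We first treat independence logic without classical negation, and then turn to arbitrary depth.

\subsection{The logics $\PL_0[\bot]$ and $\PL_0[\botc]$}

To prove $\PE2$-hardness of validity we let the team choose $F_1$ and let the disjunctions choose $F_2$. The difficulty is that the formula must also hold in all teams that encode nothing. We use a disjunct that can take any team missing two complementary values of a tuple $\vec z$, and we require the values of $\vec z$ in the rest to form a subcube. If one value is already missing, the rest can be confined to a single value. If none is missing, the rest contains two opposite corners, and hence the whole cube.

\begin{theorem}\label{thm:ind}
$\VAL(\PL_0[\bot])$ and $\VAL(\PL_0[\botc])$ are complete for $\coNEXP^{\NP}$.
\end{theorem}
\begin{proof}
The upper bound is from \cite{hkvv}. Given a $2$-instance, we construct $\varphi\in\PL_0[\bot]$ that is valid iff
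\begin{equation}\label{eq:pi2}
\forall F_1\,\exists F_2\,\forall\vec p\ \theta.
\end{equation}

\paragraph{\textbf{(1) The formula}}
Take copies $\vec p\,'$ of $\vec p$ and $q'_j$ of $q_j$ for $j\in J_2$. Let $\vec z=(z_0,\dots,z_r)$ list $\vec p$, $\vec p\,'$ and all $q_j,q'_j$ with $j\in J_2$. Take further variables $y_1,\dots,y_r$, and $u_j,v_j$ for $j\in J_1$. Define
\begin{align*}
\alpha&:=\bigwedge_{j\in J_1}\big(v_j\leftrightarrow(u_j\oplus q_j)\big)\wedge\bigwedge_{i=1}^r\big(y_i\leftrightarrow(z_i\oplus z_0)\big),\\
A_j&:=\bigwedge_{x\in\vec c_j}\con(x)\ \wedge\ u_j\ind v_j\qquad(j\in J_1),\\
N&:=\bigvee_{i=1}^r\con(y_i),\qquad K:=\bigwedge_{i=1}^r z_0\dots z_{i-1}\ind z_i,\qquad M:=\theta\vee\bigvee_{j\in J_2}B(\vec c_j;q_j),\\
\varphi&:=\neg\alpha\vee\bigvee_{j\in J_1}A_j\vee N\vee(K\wedge M).
\end{align*}
Write $\vec b^*$ for the bitwise complement of $\vec b$. Under $\alpha$, the values of $\vec y$ correspond bijectively to the pairs $\{\vec b,\vec b^*\}$ of values of $\vec z$. By \eqref{eq:miss}, a team satisfying $\alpha$ therefore satisfies $N$ iff $\vec z$ misses both $\vec b$ and $\vec b^*$ for some $\vec b$. A team satisfies $K$ iff its set of values of $\vec z$ is a product of subsets of $\{0,1\}$.

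\paragraph{\textbf{(2) Validity implies \eqref{eq:pi2}}}
Fix $F_1$. Let $X$ consist of all assignments satisfying $\alpha$ and $q_j=f_j(\vec c_j)$ for all $j\in J_1$. Choose parts witnessing $X\models\varphi$. The part of $\neg\alpha$ is empty.

In the part of $A_j$ the tuple $\vec c_j$ is constant, and hence so is $q_j$. Thus $u_j$ and $v_j$ determine each other there, and $u_j\ind v_j$ forces $u_j$ to be constant. Choose a value $e_j$ that $u_j$ does not take in this part. Every value of $\vec z$ is taken by a member of $X$ with $u_j=e_j$ for all $j\in J_1$, and this member lies in the part of no $A_j$. The part of $N$ misses some $\vec b$ and $\vec b^*$. So $\vec z$ takes both of these values in the part $Z$ of $K\wedge M$. By $K$, it takes all values in $Z$.

Now choose parts witnessing $Z\models M$. By Lemma~\ref{lem:rect}(i), for each $j\in J_2$ there is a function $f_j$ such that $q_j\ne f_j(\vec c_j)$ holds for all members of the part of $B(\vec c_j;q_j)$ with $\vec c_jq_j=\vec c_j\!'q'_j$. For any value $\vec a$ of $\vec p$, the team $Z$ has a member with $\vec p=\vec p\,'=\vec a$ and $q_j=q'_j=f_j(\vec c_j)$ for all $j\in J_2$. This member can only lie in the part of $\theta$. It also has $q_j=f_j(\vec c_j)$ for $j\in J_1$, as it belongs to $X$. This proves \eqref{eq:pi2}.

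\paragraph{\textbf{(3) Statement \eqref{eq:pi2} implies validity}}
Let $X$ be any team. We give its members falsifying $\alpha$ to $\neg\alpha$, so we may assume $X\models\alpha$. Fix $j_0\in J_2$. We first note:
\begin{quote}
$(*)$ If for some $\vec b$ the members of $X$ with $\vec z=\vec b$ can be covered by parts for the formulas $A_j$, then $X\models\varphi$.
\end{quote}
Indeed, give the members with $\vec z\notin\{\vec b,\vec b^*\}$ to $N$, and those with $\vec z=\vec b^*$ to $K\wedge M$. A team on which $\vec z$ is constant satisfies $K$ and one of the two disjuncts of $B(\vec c_{j_0};q_{j_0})$, and hence satisfies $K\wedge M$.

For $j\in J_1$ let $X_{j,\vec a}=\{s\in X:s(\vec c_j)=\vec a\}$. Suppose that $(u_j,q_j)$ takes all four values in some $X_{j,\vec a}$. Then so does $(u_j,v_j)$, and $X_{j,\vec a}\models A_j$. In this case $(*)$ applies to any $\vec b$ extending $\vec a$.

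Otherwise choose $g_j(\vec a)$ and $f_j(\vec a)$, for all $j\in J_1$ and all $\vec a$, such that $(u_j,q_j)$ misses the value $(g_j(\vec a),1-f_j(\vec a))$ in $X_{j,\vec a}$. This defines $F_1$. Let
\[
X_0:=\{s\in X: s(u_j)=g_j(s(\vec c_j))\text{ for all }j\in J_1\}.
\]
Throughout $X_0$ we have $q_j=f_j(\vec c_j)$ for all $j\in J_1$.

Suppose that $\vec z$ misses a value $\vec b$ in $X_0$. Give to $A_j$ the members of $X$ with $\vec z=\vec b$ and $u_j\ne g_j(\vec c_j)$. Both $\vec c_j$ and $u_j$ are constant on this part, so it satisfies $A_j$. These parts cover all members with $\vec z=\vec b$, and $(*)$ applies again.

It remains to treat the case where $\vec z$ takes all values in $X_0$. Choose $F_2$ for $F_1$ by \eqref{eq:pi2}. Choose a value $\vec b$ of $\vec z$ in which $q_{j_0}\ne q'_{j_0}$; the same then holds in $\vec b^*$. Give the members with $\vec z\notin\{\vec b,\vec b^*\}$ to $N$, and let
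\[
Z:=X_0\cup\{s\in X:s(\vec z)\in\{\vec b,\vec b^*\}\}.
\]
Since $\vec z$ takes all values in $Z$, we have $Z\models K$. For the same reason, Lemma~\ref{lem:rect}(ii) shows for each $j\in J_2$ that the members of $Z$ with $q_j\ne f_j(\vec c_j)$ and $q'_j\ne f_j(\vec c_j\!')$ form a team satisfying $R(\vec c_j;q_j)$. Give these to $B(\vec c_j;q_j)$, together with all members of $Z$ with $\vec c_jq_j\ne\vec c_j\!'q'_j$.

A member of $Z$ that is still uncovered has $q_j=q'_j=f_j(\vec c_j)$ for all $j\in J_2$. Its value of $\vec z$ is then neither $\vec b$ nor $\vec b^*$, so it lies in $X_0$. By the choice of $F_2$ it satisfies $\theta$. Hence $Z\models K\wedge M$, and $X\models\varphi$.\qed
\end{proof}

\subsection{Logics of bounded negation depth}

We begin with the upper bounds. Without atoms, the two innermost levels of negation require no quantification over teams. The depth-one case of the next lemma corresponds to results of \cite{aky}.

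\begin{lemma}\label{lem:two}
$\SAT(\PL_2[\emptyset])\in\NP$ and $\ENT(\PL_1[\emptyset])\in\coNP$. For $\varphi\in\PL_2[\emptyset]$, one can decide $X\models\varphi$ deterministically in time $2^{|\varphi|^{O(1)}}$ times a polynomial in the size of $X$.
\end{lemma}
\begin{proof}
For classical $\beta$, the formula $\mathsf E\beta:=\sn\neg\beta$ states that some member satisfies $\beta$. Call $\alpha\wedge\bigwedge_i\mathsf E\beta_i$ \emph{basic} if $\alpha$ and the $\beta_i$ are classical. Every $\psi\in\PL_1[\emptyset]$ is equivalent to a basic formula. This is clear for literals, for $\sn\alpha$, and for conjunctions. The disjunction of $\alpha\wedge\bigwedge_i\mathsf E\beta_i$ and $\alpha'\wedge\bigwedge_j\mathsf E\beta'_j$ is equivalent to
\[
(\alpha\vee\alpha')\wedge\bigwedge_i\mathsf E(\alpha\wedge\beta_i)\wedge\bigwedge_j\mathsf E(\alpha'\wedge\beta'_j).
\]
The result has a classical conjunct of size $O(|\psi|)$ and at most $|\psi|$ further conjuncts of size $O(|\psi|^2)$. It is computed in polynomial time.

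A formula $\varphi\in\PL_2[\emptyset]$ is built by $\wedge$ and $\vee$ from literals and formulas $\sn\psi$ with $\psi\in\PL_1[\emptyset]$. If $\psi\equiv\alpha\wedge\bigwedge_i\mathsf E\beta_i$, then a team satisfies $\sn\psi$ iff it satisfies $\sn\alpha$ or some $\neg\beta_i$. A \emph{resolution} of $\varphi$ replaces each such occurrence of $\sn\psi$ by one of these alternatives. By induction over $\wedge$ and $\vee$, a team satisfies $\varphi$ iff it satisfies some resolution. Resolutions have polynomial size and depth at most $1$. So $X\models\varphi$ can be decided by running through their basic forms.

A basic formula is satisfiable iff $\alpha$ and all $\alpha\wedge\beta_i$ are classically satisfiable. Guessing a resolution thus gives the $\NP$ bound. Finally, $\varphi$ entails $\psi$ iff $\varphi\wedge\sn\psi$ is unsatisfiable.\qed
\end{proof}

The next proof counts the alternations in the algorithm of \cite{hkvv} (cf.\ \cite{hklv}), and stops the recursion early when $d>0$.

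\begin{theorem}\label{thm:upper}
If $k\ge d$, then $\SAT(\PL_k[\CC])\in\SE{k+1-d}$. If $k\ge\max(0,d-1)$, then $\VAL(\PL_k[\CC])$ and $\ENT(\PL_k[\CC])$ are in $\PE{k+2-d}$.
\end{theorem}
\begin{proof}
Teams over the variables of the input have at most exponential size. We show by induction on $k\ge\max(0,d-1)$ that $X\models\varphi$ can be decided in time exponential in the input length with $h=k+1-d$ blocks of guesses, the first existential. If $h=0$, the algorithm is deterministic and is given by Proposition~\ref{prop:known}(ii) or Lemma~\ref{lem:two}.

If $h\ge1$, guess the parts of all disjunctions outside the scope of $\sn$, and check the literals and atoms outside the scope of $\sn$. It remains to refute $\psi$ on the assigned team, for each outermost subformula $\sn\psi$. If $h=1$, then either there are no such subformulas or they can be evaluated deterministically. If $h\ge2$, choose one universally and run the dual of the algorithm for depth $k-1$. That algorithm has $h-1$ blocks, the first universal.

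For satisfiability, guess $X$ in the first block. For the failure of entailment, guess a nonempty $X$ and verify $X\models\varphi$ and $X\not\models\psi$. The conjunction of a $\Sigma_h$ and a $\Pi_h$ condition is a $\Sigma_{h+1}$ condition, so the claim follows.\qed
\end{proof}

Without inclusion atoms, this bound can be improved for validity at depth one. The argument extends the elimination of the nonemptiness atom in \cite{aky}.

\begin{theorem}\label{thm:collapse}
$\VAL(\PL_1[\dep])\in\NEXP$ and $\VAL(\PL_1[\dep,\bot,\botc])\in\PE2$.
\end{theorem}
\begin{proof}
Let $\eta^\circ$ result from $\eta$ by replacing each subformula $\sn\psi$ by $\top$. Call a subformula of $\varphi$ \emph{marked} if $\sn$ occurs in it. We claim that $\varphi$ is valid iff $\varphi^\circ$ is valid and every singleton satisfies every marked subformula.

Let $\varphi$ be valid. Then $\varphi^\circ$ is valid, since $\wedge$ and $\vee$ are monotone. The empty team satisfies all formulas of depth $0$, so it satisfies no marked subformula. Hence, if $\{s\}$ satisfies a conjunction or disjunction, it satisfies each marked immediate subformula. Descending from $\varphi$, we see that $\{s\}$ satisfies all marked subformulas.

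Conversely, assume the two conditions. We show by induction that $X\models\eta^\circ$ implies $X\models\eta$ for every subformula $\eta$ and every nonempty $X$. This is trivial for unmarked $\eta$. If $\eta=\sn\psi$, pick $s\in X$. Then $\{s\}\not\models\psi$, so $X\not\models\psi$ by Lemma~\ref{lem:single}. Conjunction is immediate. For a disjunction, take parts witnessing $X\models\eta^\circ$ and apply the induction hypothesis to the nonempty ones. If a marked disjunct has an empty part, give it a singleton from $X$ instead. This proves the claim.

Truth in $\{s\}$ is decidable in polynomial time, by evaluating all subformulas in $\emptyset$ and $\{s\}$. So the condition on singletons is in $\coNP$. Now apply Proposition~\ref{prop:known}(iii) or Theorem~\ref{thm:upper} to $\varphi^\circ$.\qed
\end{proof}

We now prove the lower bounds. Let $\CC$ be one of the six sets in Table~\ref{tab:depth}, and fix an $m$-instance. Put $\vec x=\vec p\,\vec q$, and let $U$ be the team of all clean assignments to $\vec x\vec x'p_tp_f$. For a family $F$ of functions $f_j$ with distinct indices, let
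\[
U[F]:=\{s\in U:s(q_j)=f_j(s(\vec c_j))\text{ for all $f_j$ in }F\}.
\]
These teams are saturated. Let $\vec z_i$ list the variables of $\vec x\vec x'$ other than the $q_j$ with $j\in J_1\cup\dots\cup J_i$. Each value of $\vec z_i$ is taken by exactly one member of $U[F_1,\dots,F_i]$.

Let $\delta_j$ be a weak test for $(\vec c_j,q_j)$ if $j\in J_m$, and a test otherwise. Put $Q_j\varphi:=\delta_j\vee(\delta_j\wedge\varphi)$, and let $Q_{J_i}$ be the composition of the $Q_j$ with $j\in J_i$. Define
\[
\psi_m:=\theta\vee\bigvee_{j\in J_m}\delta_j,\qquad\psi_i:=Q_{J_i}\sn\psi_{i+1}\quad(1\le i<m).
\]
With dependence atoms as tests, $Q_j$ is the function quantifier of \cite{hkvv}, and $\psi_m$ is the formula of Virtema \cite{virtema}. Every test in Table~\ref{tab:depth} has depth at most $d+1$. So with the tests and weak tests of that table, $\psi_i$ has depth at most $d+m-i$.

\begin{lemma}\label{lem:sim}
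\begin{enumerate}[(i)]
\item For $i<m$ and any $\varphi$, we have $U[F_1,\dots,F_{i-1}]\models Q_{J_i}\varphi$ iff $U[F_1,\dots,F_i]\models\varphi$ for some $F_i$.
\item For $i\le m$, we have $U[F_1,\dots,F_{i-1}]\models\psi_i$ iff $T_i(F_1,\dots,F_{i-1})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) It suffices to consider a single $Q_j$ and a team $U[F]$, where $F$ has no function with index $j$. Suppose that $U[F]=Y\cup Z$, where both parts satisfy $\delta_j$. By (T3) both satisfy $\dep(\vec c_j,q_j)$. Every value of $\vec c_j$ occurs in $U[F]$ with both values of $q_j$. Hence, at each value of $\vec c_j$, the part $Z$ has exactly the assignments with one value of $q_j$, and $Y$ has those with the other. That is, $Z=U[F,f_j]$ and $Y=U[F,1-f_j]$ for some $f_j$. Conversely, for any $f_j$ these two teams cover $U[F]$ and satisfy $\delta_j$ by (T1).

(ii) By (i) and downward induction, it suffices to consider $i=m$. Write $F$ for $F_1,\dots,F_{m-1}$, and suppose that $U[F]\models\psi_m$. By (T2), for each $j\in J_m$ there is $f_j$ such that $q_j\ne f_j(\vec c_j)$ on all diagonal members of the part of $\delta_j$. The diagonal members of $U[F,F_m]$ then lie in the part of $\theta$. They realise all values of $\vec p$, so $T_{m+1}(F,F_m)$ fails. Conversely, if $T_{m+1}(F,F_m)$ fails, give $U[F,F_m]$ to $\theta$ and $U[F,1-f_j]$ to $\delta_j$.\qed
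\end{proof}

\begin{theorem}\label{thm:sat}
Let $\CC$ be a set in Table~\ref{tab:depth} and let $k\ge\max(d,\mu)$. Then $\SAT(\PL_k[\CC])$ is hard for $\SE{k+1-d}$.
\end{theorem}
\begin{proof}
Take $m=k+1-d$. The formula $\full(\vec z_0)\wedge\psi_1$ has depth at most $k$. The only nonempty team with domain $\vec x\vec x'p_tp_f$ that satisfies $\full(\vec z_0)$ is $U$. By Lemma~\ref{lem:sim}, the formula is satisfiable iff $T_1$ holds.\qed
\end{proof}

Negating this formula gives a lower bound for validity that is two levels too weak. To gain these levels, we let the team choose $F_1$ and place the choice of $F_2$ outside the outermost negation.

\begin{theorem}\label{thm:val}
$\VAL(\PL_k[\CC])$ is hard for $\PE{k+2-d}$ in the following cases:
\begin{itemize}
\item $\CC$ is $\emptyset$, $\{\dep\}$ or $\{\bot\}$, and $k\ge2$;
\item $\CC=\{\subseteq\}$ and $k\ge1$;
\item $\CC$ is $\{\dep,\subseteq\}$ or $\{\bot,\subseteq\}$, and $k\ge0$.
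\end{itemize}
\end{theorem}
\begin{proof}
The case $\CC=\{\bot,\subseteq\}$, $k=0$ follows from Theorem~\ref{thm:ind}, and we exclude it. Take an $m$-instance with $m=k+2-d$. We shall construct a formula $\lambda$ with three properties:
\begin{enumerate}[(a)]
\item every singleton, clean or not, satisfies $\lambda$;
\item if $U[F_1]\models\lambda$, then $T_2(F_1)$;
\item if $T_2(F_1)$, then every nonempty subteam of $U[F_1]$ satisfies $\lambda$.
\end{enumerate}
Given such a formula, put
\[
\varphi:=\neg\gamma\vee\bigvee_{j\in J_1}\conf(\vec c_j;q_j)\vee\lambda.
\]
We claim that $\varphi$ is valid iff $T_2(F_1)$ holds for all $F_1$, that is, iff $T_1$ fails.

If $U[F_1]\models\varphi$, then by Lemma~\ref{lem:conf} all parts except that of $\lambda$ are empty, and (b) gives $T_2(F_1)$. Conversely, assume $T_2(F_1)$ for all $F_1$, and let $X$ be nonempty. Give the unclean members of $X$ to $\neg\gamma$, and let $Y$ be the set of clean members. If $Y$ is empty or violates some $\dep(\vec c_j,q_j)$ with $j\in J_1$, give $Y$ to a suitable $\conf(\vec c_j;q_j)$, and give any singleton from $X$ to $\lambda$, using (a). Otherwise $Y$ is a nonempty subteam of some $U[F_1]$, and $Y\models\lambda$ by (c). This proves the claim. It remains to construct $\lambda$ so that $\varphi$ has depth at most $k$.

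\paragraph{\textbf{(1) The case $m=1$}}
Here $\CC=\emptyset$ and $k=2$. Let $\lambda:=\neg\theta\vee\bigvee_{x\in\vec p}\con(x)$. By \eqref{eq:miss}, a team satisfies $\lambda$ iff its members satisfying $\theta$ miss some value of $\vec p$. This gives (a)--(c), and $\varphi$ has depth $2$.

\paragraph{\textbf{(2) The case $m=2$}}
Here $(\CC,k)$ is $(\emptyset,3)$, $(\{\subseteq\},1)$ or $(\{\dep,\subseteq\},0)$. Let $\lambda$ be $\psi_2$, built from strong tests. Then $\varphi$ has depth at most $\max(\kappa,\sigma)=k$. For (a), give the singleton to every $\delta_j$ and use (T4). Property (b) follows from Lemma~\ref{lem:sim}(ii).

For (c), let $F_2$ witness $T_2(F_1)$, and let $Y\subseteq U[F_1]$ be nonempty. Give $Y\cap U[F_1,F_2]$ to $\theta$. Give to $\delta_j$ the members of $Y$ with $q_j\ne f_j(\vec c_j)$, or any singleton from $Y$ if there are none. By (T4) this witnesses $Y\models\lambda$.

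\paragraph{\textbf{(3) The case $m\ge3$}}
Use strong tests for $j\in J_2$, and the tests and weak tests of Table~\ref{tab:depth} for the later blocks. Let
\[
\rho:=\sn\big(\full(\vec z_2)\wedge\psi_3\big),\qquad\lambda:=Q_{J_2}\rho.
\]
The depth of $\psi_3$ is at most $d+m-3=k-1$. So the depth of $\varphi$ is at most $\max(\kappa,\sigma,\mu+1,k)$. In the six columns of Table~\ref{tab:depth}, the number $\max(\kappa,\sigma,\mu+1)$ equals $4,1,2,2,1,1$. Our assumptions together with $m\ge3$ give $k\ge4,2,2,2,1,1$, respectively. Hence $\varphi$ has depth at most $k$.

Every $U[F_1,F_2]$ satisfies $\full(\vec z_2)$, so (b) follows from Lemma~\ref{lem:sim}. No singleton satisfies $\full(\vec z_2)$, so all singletons satisfy $\rho$. If all singletons satisfy $\eta$ and $j\in J_2$, then by (T4) all singletons satisfy $Q_j\eta$. This gives (a).

For (c), let $F_2$ witness $T_2(F_1)$. Write $Y\Vdash\eta$ if $Y$ is empty or satisfies $\eta$. For $j\in J_2$ let $Y^j=\{s\in Y:s(q_j)=f_j(s(\vec c_j))\}$. If all singletons satisfy $\eta$, then
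\begin{equation}\label{eq:step}
Y^j\Vdash\eta\quad\text{implies}\quad Y\Vdash Q_j\eta.
\end{equation}
To see this for nonempty $Y$, give $Y\setminus Y^j$ to $\delta_j$ and $Y^j$ to $\delta_j\wedge\eta$, replacing an empty part by a singleton from $Y$. Both parts satisfy $\delta_j$ by (T4).

Now let $Y\subseteq U[F_1]$ be nonempty, and put $Z=Y\cap U[F_1,F_2]$. If $Z=U[F_1,F_2]$, then $Z\not\models\psi_3$ by Lemma~\ref{lem:sim}(ii). If $Z$ is a nonempty proper subteam of $U[F_1,F_2]$, then $Z\not\models\full(\vec z_2)$. So $Z\Vdash\rho$ in all cases. Applying \eqref{eq:step} once for each $j\in J_2$, from the innermost $Q_j$ outwards, gives $Y\models\lambda$.\qed
\end{proof}

Together these results give the classification.

\begin{theorem}\label{thm:main}
For every $k\ge0$ and every $\CC\subseteq\{\dep,\bot,\botc,\subseteq\}$, the problems $\SAT(\PL_k[\CC])$ and $\VAL(\PL_k[\CC])$ are complete for the classes in Table~\ref{tab:main}.
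\end{theorem}
\begin{proof}
The upper bounds follow from Proposition~\ref{prop:known}, Lemma~\ref{lem:two}, and Theorems~\ref{thm:upper} and~\ref{thm:collapse}. Lower bounds persist when atoms are added or $k$ is increased, and $\bot$ is a special case of $\botc$. So it suffices to consider the six sets in Table~\ref{tab:depth}. For these, the lower bounds above $\NP$ and $\coNP$ follow from Proposition~\ref{prop:known} and Theorems~\ref{thm:ind}, \ref{thm:sat} and~\ref{thm:val}.\qed
\end{proof}

The algorithms and reductions above are uniform in $k$ and $m$. With the second part of Theorem~\ref{thm:adqbf}, they therefore also give the $\AEP$-completeness theorem of \cite{hkvv} for unbounded depth.

\section{Complexity of Entailment}

For entailment, the exceptions at small depth disappear as soon as any atom is present.

\begin{theorem}\label{thm:ent}
$\ENT(\PL_k[\CC])$ is $\coNP$-complete if $\CC=\emptyset$ and $k\le1$. In all other cases it is $\PE{k+2-d}$-complete.
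\end{theorem}
\begin{proof}
The upper bounds are Lemma~\ref{lem:two} and Theorem~\ref{thm:upper}. Validity reduces to entailment, and $\PL_0[\dep]$ is covered by Proposition~\ref{prop:known}(iii). By Theorem~\ref{thm:main}, it remains to prove hardness for $\PL_0[\subseteq]$, $\PL_1[\dep]$ and $\PL_1[\bot]$.

For $\PL_0[\subseteq]$, take a $1$-instance. Consider the premise $\full(\vec p)\wedge\theta$ and the conclusion $\bigvee_{j\in J_1}\conf(\vec c_j;q_j)$. By Lemma~\ref{lem:conf}, the counterexamples are the clean teams in which $\vec p$ takes all values and which satisfy $\theta$ and every $\dep(\vec c_j,q_j)$. Such a team exists iff $T_1$ holds. This gives $\PE1$-hardness.

For $\PL_1[\dep]$ and $\PL_1[\bot]$, take a $3$-instance. Consider the premise $\full(\vec z_1)\wedge\bigwedge_{j\in J_1}\delta_j$ and the conclusion $\psi_2$, both of depth at most $1$. By (T1) and (T3), the nonempty teams satisfying the premise are exactly the teams $U[F_1]$. By Lemma~\ref{lem:sim}(ii), the entailment holds iff $T_2(F_1)$ holds for all $F_1$. This gives $\PE3$-hardness.\qed
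\end{proof}

The nonemptiness atom has depth $1$, and truth in the empty team is decidable in polynomial time. So the following holds whether or not the empty team is admitted. Its second part answers a question in \cite{aky}.

\begin{corollary}
Entailment is $\coNEXP$-complete for propositional inclusion logic, and $\coNP$-complete for propositional logic with the nonemptiness atom.
\end{corollary}

\section{Conclusion}

We have determined the complexity of satisfiability, validity and entailment at every negation depth and for every combination of the standard dependency atoms. In particular, the $\coNEXP^{\NP}$ upper bound of \cite{hkvv} for validity in propositional independence logic is optimal. Several of our constructions let the parts of a disjunction overlap. It would be interesting to know how the classification changes under strict semantics, where the parts must be disjoint.

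\end{document}
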